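# Morphisms of E(5,10) Verma modules by fifteen reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Rudakov and to Cantarini and Caselli, of the morphisms of degree at most 3 between generalized Verma modules over $E(5,10)$. We reflect a singular vector once in each of the fifteen basis elements of the negative part. Each reflection either is generic or imposes a condition on the weight that comes from a single commutator. The theorem is then read from a table. The argument does not depend on the degree, so it also proves the Kac–Rudakov conjecture and the completeness of the Cantarini–Caselli–Kac list, without a computer.

## 1. Introduction

### Notation

The even part of $L=E(5,10)$ consists of the divergence-free vector fields in $x_1,\dots,x_5$, and the odd part consists of the closed 2-forms [K]. Vector fields act by Lie derivative. With $d_{ij}=dx_i\wedge dx_j$,
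$$[f\,d_{ij},\,g\,d_{kl}]=\operatorname{sgn}(i,j,k,l,t)\,fg\,\partial_t\qquad\text{if }\{i,j,k,l,t\}=\{1,\dots,5\},$$
and this bracket is zero if $i,j,k,l$ are not distinct.

We use polynomial coefficients. Power series give the same Verma modules and morphisms, because each vector is killed by all terms of sufficiently high order.

Grade $L=\bigoplus_{j\ge-2}L_j$ so that vector fields with coefficients of degree $k$ lie in $L_{2k-2}$, and forms with such coefficients lie in $L_{2k-1}$. Let $L_-$ and $L_+$ be the negative and positive parts. A basis of $L_-$ consists of the ten odd elements $d_{ij}$ ($i<j$) and the five even elements $\partial_t$. The $\partial_t$ are central in $L_-$. In $L_0=\mathfrak{sl}_5$ put
$$\mathfrak n=\langle x_i\partial_j:i<j\rangle,\qquad h_{kl}=x_k\partial_k-x_l\partial_l .$$

Weights are integer 5-tuples modulo $(1,1,1,1,1)$. Thus $\operatorname{wt}d_{ij}=\epsilon_i+\epsilon_j$ and $\operatorname{wt}\partial_t=-\epsilon_t$. A weight is *dominant* if its entries weakly decrease. We also specify a weight by its four consecutive differences, written in square brackets. For example, $[1,0,0,2]=(1,0,0,0,-2)$.

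For dominant $\mu$, let $F(\mu)$ be the irreducible $\mathfrak{sl}_5$-module with highest weight vector $v_\mu$, and let $L_+$ act on it by zero. The Verma module is
$$M(\mu)=U(L)\otimes_{U(L_0+L_+)}F(\mu)=U(L_-)\otimes F(\mu).$$
It is graded by $\deg d_{ij}=1$, $\deg\partial_t=2$ and $\deg F(\mu)=0$.

A *singular vector* is a nonzero weight vector, homogeneous of positive degree, that is killed by $\mathfrak n+L_+$. Morphisms are $U(L)$-linear maps. The assignment $\varphi\mapsto\varphi(v_\lambda)$ identifies nonzero morphisms $M(\lambda)\to M(\mu)$ of degree $d>0$ with singular vectors in $M(\mu)$ of weight $\lambda$ and degree $d$.

**Theorem 1** ([R] in degree 1; [CC] in degrees 2 and 3). *Up to scalars, the nonzero morphisms $M(\lambda)\to M(\mu)$ of degree 1, 2 or 3 are exactly the following, where $m,n\ge0$.*

| degree | morphism | $\lambda$ | $\mu$ |
|---|---|---|---|
| 1 | $\nabla_A$ | $[m,n+1,0,0]$ | $[m,n,0,0]$ |
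| 1 | $\nabla_B$ | $[m+1,0,0,n]$ | $[m,0,0,n+1]$ |
| 1 | $\nabla_C$ | $[0,0,m,n]$ | $[0,0,m+1,n]$ |
| 2 | $\nabla_B\nabla_A$ | $[m+1,1,0,0]$ | $[m,0,0,1]$ |
| 2 | $\nabla_C\nabla_A$ | $[0,1,0,0]$ | $[0,0,1,0]$ |
| 2 | $\nabla_C\nabla_B$ | $[1,0,0,n]$ | $[0,0,1,n+1]$ |
| 3 | $\nabla_C\nabla_B\nabla_A$ | $[1,1,0,0]$ | $[0,0,1,1]$ |

The morphisms $\nabla_A,\nabla_B,\nabla_C$ are constructed in §4.2.

### Previous work

Kac and Rudakov [KR] found $\nabla_A,\nabla_B,\nabla_C$ and conjectured which $M(\mu)$ are reducible. Rudakov [R] classified the morphisms of degree 1 and gave examples in degrees up to 5.

Cantarini and Caselli [CC] settled degrees 2 and 3. Their proof constructs a basis of $U(L_-)$ adapted to $\mathfrak{sl}_5$, derives equations for the coefficients of a morphism in each degree, and establishes a duality. It then solves the equations case by case. The last case involves systems of twelve equations in ten unknowns.

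The strongest known result is the classification in all degrees by Cantarini, Caselli and Kac [CCK], who found new morphisms of degrees 7 and 11. Their proof builds on [CC]. It also uses duality, Rudakov's classification of singular vectors for divergence-free vector fields, and computer solution of large linear systems. Brilli [B] bounded the degree using Lie pseudoalgebras. The recent classifications for $E(4,4)$ and $E(3,8)$ [CCK2, CCK3] also proceed degree by degree with computer assistance.

### What is new

The new contribution is the proof. One statement, Proposition 3, replaces all the coefficient equations and holds in every degree. We never expand an unknown singular vector in a basis, and we use no duality and no earlier classification.

The tools are the PBW theorem, Ore localization and elementary representation theory of $\mathfrak{sl}_5$. Sections 2–4 prove Theorem 1 in full. Section 5, which is not needed for Theorem 1, draws the consequences in higher degrees.

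Two ideas are borrowed from the theory of finite-dimensional Lie algebras and superalgebras. Our odd steps are odd reflections in the sense of Serganova (see [Mu, Ch. 3]). Our even steps use the quotient $N[f^{-1}]/N$ that underlies Arkhipov's twisting functors (see [AL]).

## 2. Inverting the $\partial_t$

Fix $M=M(\mu)$. By PBW, $M=\mathbb C[\partial_1,\dots,\partial_5]\otimes E$, where $E$ is spanned by the ordered products of distinct $d_{ij}$ applied to $F(\mu)$.

Each $f=\partial_t$ is a non-zero-divisor in $U(L)$, and $\operatorname{ad}f$ is locally nilpotent. The identity $f^kz=\sum_i\binom ki(\operatorname{ad}f)^i(z)f^{k-i}$ and its mirror image therefore give the Ore conditions (compare [Ma, Lemma 4.2]). So any set of the commuting elements $\partial_t$ may be inverted, both in $U(L)$ and in its modules. We then have the finite expansion
$$zf^{-1}=\sum_{k\ge0}f^{-k-1}(\operatorname{ad}f)^k(z).\tag{1}$$

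For $T\subseteq\{1,\dots,5\}$ define the $L$-modules
$$M_T=M[\partial_t^{-1}:t\in T],\qquad N_T=M_T\Big/\sum_{t\in T}M_{T\setminus\{t\}}.$$
They are graded by degree and by weight, and $N_\emptyset=M$. Concretely, $N_T=\bigoplus_a\partial^aE$, summed over those $a\in\mathbb Z^5$ with $a_t<0$ exactly when $t\in T$. Hence, for $t\notin T$, the module $N_T$ is free over $\mathbb C[\partial_t]$, and
$$N_{T\cup\{t\}}=N_T[\partial_t^{-1}]/N_T.$$

Let $\iota_T:M\to N_T$ be multiplication by $\prod_{t\in T}\partial_t^{-1}$. This map commutes with $L_-$. It also commutes with $x_i\partial_j$ for distinct $i,j\in T$. Indeed, by (1) the commutator is multiplication by $\partial_i^{-1}\partial_j\prod_{t\in T}\partial_t^{-1}$. This contains no negative power of $\partial_j$, so it gives zero in $N_T$.

**Lemma 2.** *The vectors of $N_{\{1,\dots,5\}}$ killed by $L_-+\mathfrak n$ form a line, of weight $\mu$ and degree 0.*

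*Proof.* Write $\iota=\iota_{\{1,\dots,5\}}$. The common kernel of the $\partial_t$ is $(\partial_1\cdots\partial_5)^{-1}E=\iota(M)$. As a module over $L_-+\mathfrak n$, it is
$$M\Big/\sum_t\partial_tM=\Lambda(L_{-1})\otimes F(\mu),$$
with the $d_{ij}$ acting by exterior multiplication. The common kernel of the $d_{ij}$ is $\Lambda^{10}(L_{-1})\otimes F(\mu)\cong F(\mu)$. Taking $\mathfrak n$-invariants leaves the line through $\iota\big(\prod_{i<j}d_{ij}\otimes v_\mu\big)$. Its weight is $\mu$ and its degree is $10-10=0$. ∎

## 3. The fifteen reflections

Order the basis $f_1,\dots,f_{15}$ of $L_-$ as in the table below. Put $\eta_r=1$ if $f_r$ is odd and $\eta_r=-1$ if $f_r$ is even, and let
$$\sigma_r=\sum_{q<r}\eta_q\operatorname{wt}f_q.$$
A weight $\kappa$ **fits row $r$** if the entries of $\kappa+\sigma_r$ agree at all positions that are not subscripts of $f_r$. The last column displays these weights modulo $(1,1,1,1,1)$, with $\ast$ denoting an arbitrary entry. The numbers $s_r$ are used in the proof of Proposition 3.

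| $r$ | $f_r$ | $s_r$ | $\sigma_r$ | weights that fit |
|---|---|---|---|---|
| **1** | $d_{12}$ | $9$ | $(0,0,0,0,0)$ | $(\ast,\ast,0,0,0)$ |
| 2 | $d_{13}$ | $7$ | $(1,1,0,0,0)$ | $(\ast,0,\ast,1,1)$ |
| 3 | $d_{14}$ | $6$ | $(2,1,1,0,0)$ | $(\ast,0,0,\ast,1)$ |
| **4** | $d_{15}$ | $5$ | $(3,1,1,1,0)$ | $(\ast,0,0,0,\ast)$ |
| 5 | $\partial_5$ | $2$ | $(4,1,1,1,1)$ | $(0,3,3,3,\ast)$ |
| 6 | $\partial_4$ | $3/2$ | $(4,1,1,1,2)$ | $(0,3,3,\ast,2)$ |
| 7 | $\partial_3$ | $1$ | $(4,1,1,2,2)$ | $(0,3,\ast,2,2)$ |
| 8 | $\partial_2$ | $0$ | $(4,1,2,2,2)$ | $(0,\ast,2,2,2)$ |
| 9 | $d_{23}$ | $-2$ | $(4,2,2,2,2)$ | $(0,\ast,\ast,2,2)$ |
| 10 | $d_{24}$ | $-3$ | $(4,3,3,2,2)$ | $(0,\ast,1,\ast,2)$ |
| 11 | $d_{25}$ | $-4$ | $(4,4,3,3,2)$ | $(0,\ast,1,1,\ast)$ |
| 12 | $\partial_1$ | $-9/2$ | $(4,5,3,3,3)$ | $(\ast,0,2,2,2)$ |
| 13 | $d_{34}$ | $-5$ | $(5,5,3,3,3)$ | $(0,0,\ast,\ast,2)$ |
| 14 | $d_{35}$ | $-6$ | $(5,5,4,4,3)$ | $(0,0,\ast,1,\ast)$ |
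| **15** | $d_{45}$ | $-7$ | $(5,5,5,4,4)$ | $(0,0,0,\ast,\ast)$ |

Let $w\in M(\mu)$ be a singular vector of weight $\lambda$ and degree $d$. Starting from $w_0=w\in N_\emptyset$, we define vectors $w_r$ and *exponents* $e_r\ge0$. Suppose that $0\ne w_{r-1}\in N_T$ has been defined.

* If $f_r=d_{ij}$ and $f_rw_{r-1}\neq0$, put $e_r=0$ and $w_r=f_rw_{r-1}$.
* If $f_r=d_{ij}$ and $f_rw_{r-1}=0$, put $e_r=1$ and $w_r=w_{r-1}$.
* If $f_r=\partial_t$, write $w_{r-1}=f_r^{e_r}u$ with $u\in N_T\setminus f_rN_T$. Let $w_r$ be the class of $f_r^{-1}u$ in $N_{T\cup\{t\}}$.

Each $w_r$ has a weight and a degree. Since $d_{ij}^2=0$, in every case we have
$$w_r=f_r^{\,\eta_r-e_r}w_{r-1},\qquad w_r\ne0,\qquad f_rw_r=0.\tag{2}$$

The **walk** of $w$ is the sequence of weights
$$\kappa_0=\lambda,\qquad\kappa_r=\kappa_{r-1}-e_r\operatorname{wt}f_r.$$
We say that it **moves in row $r$** if $e_r>0$. By (2), the weight of $w_{r-1}$ is $\kappa_{r-1}+\sigma_r$.

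**Proposition 3.**

(a) *The walk ends at $\kappa_{15}=\mu$, and $d=\sum_re_r\deg f_r$.*

(b) *If the walk moves in row $r$, then $\kappa_{r-1}$ and $\kappa_r$ both fit row $r$.*

(c) *If all singular vectors in $M(\mu)$ of weight $\lambda$ and degree $d$ have the same exponents, then they are proportional.*

*Proof.* We first determine what kills $w_r$. Let $H=\operatorname{diag}(9,0,-2,-3,-4)\in L_0$. For real $s$, give an element $z\in L_j$ with $[H,z]=az$ the *$s$-height* $a+sj$. This is a grading of $L$.

The $s$-height of $f_r$ is $(s_r-s)\deg f_r$, with $s_r$ as in the table. Note that $s_1>\dots>s_{15}$, which is the reason for our choice of order. Define two subspaces:

* $P_r$ is spanned by the elements of $L$ of positive $s_r$-height.
* $Q_r$ is spanned by $P_r$ and the elements of $L_+$ of $s_r$-height zero.

Then $P_r\cap L_-=\langle f_1,\dots,f_{r-1}\rangle$ and $P_r\cap L_0=\mathfrak n$. Moreover,
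$$[f_r,P_r]\subseteq P_r,\qquad Q_{r+1}\subseteq P_r+\mathbb Cf_r\quad(r<15).\tag{3}$$
The first inclusion holds for every $r$ because $f_r$ has $s_r$-height zero. The second holds because heights on $L_+$ strictly increase with $s$.

We claim that $Q_rw_{r-1}=0$ and $P_rw_r=0$ for all $r$. The induction starts because $Q_1\subseteq\mathfrak n+L_+$. Suppose that $Q_rw_{r-1}=0$. By the first inclusion in (3), $f_r$ preserves the space of vectors killed by $P_r$. When $f_r$ is even, so does $f_r^{-1}$, by (1). Hence $P_rw_r=0$. Since also $f_rw_r=0$, the second inclusion gives $Q_{r+1}w_r=0$. This proves the claim.

(a) The vector $w_{15}$ is killed by $P_{15}+\mathbb Cf_{15}\supseteq L_-+\mathfrak n$. By Lemma 2 it has weight $\mu$ and degree 0. Now apply (2), using
$$\sum_r\eta_r\operatorname{wt}f_r=(5,5,5,5,5)=0,\qquad\sum_r\eta_r\deg f_r=0.$$

(b) Write $f=f_r$ and $e=e_r>0$. Let $k\ne l$ be indices that are not subscripts of $f$. Put
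$$y=\begin{cases}x_kd_{lt}+x_ld_{kt}&\text{if }f=d_{ij},\text{ where }\{i,j,k,l,t\}=\{1,\dots,5\},\\ x_th_{kl}&\text{if }f=\partial_t.\end{cases}$$
The first element is closed and the second is divergence-free, so $y\in L_+$. The weight and the $\mathbb Z$-degree of $y$ are opposite to those of $f$. Thus $y\in Q_r$, and $yw_{r-1}=0$.

If $f$ is odd, then $[f,y]=\pm h_{kl}$. Both $f$ and $y$ kill $w_{r-1}$, so $h_{kl}w_{r-1}=0$.

If $f$ is even, then $[f,y]=h_{kl}$, which commutes with $f$. With $w_{r-1}=f^eu$ as above,
$$0=yf^eu=f^{e-1}(fyu-e\,h_{kl}u).$$
Hence $h_{kl}u\in fN_T$. But $h_{kl}u$ is a scalar multiple of $u\notin fN_T$, so it is zero. Again $h_{kl}w_{r-1}=0$.

So entries $k$ and $l$ of $\kappa_{r-1}+\sigma_r$ agree, which means that $\kappa_{r-1}$ fits row $r$. The move changes only the starred entries, so $\kappa_r$ fits as well.

(c) Given two such vectors $w$ and $w'$, use Lemma 2 to rescale them so that $w_{15}=w'_{15}$. If $w-w'\neq0$, it is a singular vector with the same exponents. For fixed exponents the recursion in (2) is linear, so $(w-w')_{15}=0$. This contradicts (2). ∎

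## 4. Proof of Theorem 1

### 4.1. The list is complete

Outside rows 1, 4 and 15, every pattern in the table has an entry larger than an earlier one. Therefore:

> A move that starts or ends at a dominant weight is in row 1, 4 or 15.

**Lemma 4.** *If the walk of $w$ contains a non-dominant weight, then $d\ge4$.*

*Proof.* The walk starts and ends at dominant weights. Consider the first move that reaches a non-dominant weight. It is not in row 15, because $\kappa_{15}=\mu$. Two cases remain.

*Case I: the move is in row 1.* It goes from a dominant weight $[m,n,0,0]$ to $[m,n-1,0,0]$, so $n=0$. Thus $\lambda=(m,0,0,0,0)$ and $d_{12}w=0$.

The vector $w$ is a highest weight vector of a finite-dimensional $\mathfrak{sl}_5$-module. Given its weight, it follows that $(x_j\partial_2)w=0$ for $j=3,4,5$. So $d_{1j}=[x_j\partial_2,d_{12}]$ also kills $w$. Hence $e_1=e_2=e_3=e_4=1$, and $d\geq 4$.

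*Case II: the move is in row 4.* It goes from a dominant weight $[m,0,0,n]$ to $[m-1,0,0,n+1]$, so $m=0$. Thus $\kappa_4=(0,1,1,1,c)$ with $c=-n$.

Whenever $\kappa_4$ has this form with $c\le1$, the rest of the walk is forced:
$$(0,1,1,1,c)\xrightarrow{d_{25}}(0,0,1,1,c-1)\xrightarrow{d_{35}}(0,0,0,1,c-2)\xrightarrow{d_{45}}(0,0,0,0,c-3).\tag{4}$$
Indeed, each of the first three weights is non-dominant, so the walk must move again, and each fits exactly one of the rows still available. Hence $d\ge4$. ∎

Now let $d\le3$. By Lemma 4, all weights of the walk are dominant, so it moves only in rows 1, 4 and 15. Between dominant weights, these three moves are
$$\begin{aligned}A&:\ [m,n+1,0,0]\to[m,n,0,0],\\ B&:\ [m+1,0,0,n]\to[m,0,0,n+1],\\ C&:\ [0,0,m,n]\to[0,0,m+1,n].\end{aligned}$$
The moves of the walk therefore form one of the seven nonempty subwords of $ABC$, of length $d$. Matching the end of each move with the start of the next gives exactly the seven lines of Theorem 1.

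The weights of $d_{12},d_{15},d_{45}$ are linearly independent, so $\lambda-\mu$ determines the exponents. By Proposition 3(c), each line admits at most one morphism up to a scalar.

### 4.2. The listed morphisms exist

For completeness we verify the singular vectors of [KR]; see also [CC, §4].

By Pieri's rule, $L_1=\ker(\mathbb C^5\otimes\Lambda^2\mathbb C^5\to\Lambda^3\mathbb C^5)$ is irreducible, with lowest weight vector $x_5d_{45}$. Also, $L_j$ kills every vector of degree 1 when $j\ge2$. So a nonzero $\mathfrak n$-invariant weight vector $w=\sum_{i<j}d_{ij}\otimes\theta_{ij}$ is singular as soon as
$$(x_5d_{45})w=(x_5\partial_3)\theta_{12}-(x_5\partial_2)\theta_{13}+(x_5\partial_1)\theta_{23}\tag{5}$$
vanishes. For $\mu=[m,n,0,0]$, this holds for $w_A=d_{12}\otimes v_\mu$, which defines $\nabla_A$.

For the other two morphisms, take polynomials in variables $p_i,q_i,q_i'$ ($1\le i\le5$). Let $x_i\partial_j$ act as the derivation with $p_j\mapsto p_i$, $q_i\mapsto-q_j$, $q'_i\mapsto-q'_j$ that kills the other variables. Put $\Delta_{ij}=q_iq_j'-q_jq_i'$ and $g=\Delta_{45}^mq_5^n$, and define
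$$w_B=\sum_{j\ge2}d_{1j}\otimes q_j\,p_1^mq_5^n,\qquad w_C=\sum_{i<j}d_{ij}\otimes\Delta_{ij}\,g.$$
The tensors $\sum dx_j\otimes q_j$ and $\sum d_{ij}\otimes\Delta_{ij}$ are invariant, and $\mathfrak n$ kills $dx_1$, $p_1$, $q_5$ and $\Delta_{45}$. So $\mathfrak n$ kills $w_B$ and $w_C$. Their weights are $[m+1,0,0,n]$ and $[0,0,m,n]$.

For $w_B$, expression (5) is a multiple of $q_2q_3-q_3q_2=0$. For $w_C$ it equals
$$-(\Delta_{12}q_3-\Delta_{13}q_2+\Delta_{23}q_1)\frac{\partial g}{\partial q_5}-(\Delta_{12}q'_3-\Delta_{13}q'_2+\Delta_{23}q'_1)\frac{\partial g}{\partial q'_5}.$$
Both brackets are determinants with a repeated row, so this vanishes too.

The coefficient $\theta_{15}$ of $w_B$ is a highest weight vector of weight $[m,0,0,n+1]$. The coefficient $\theta_{45}$ of $w_C$ is a highest weight vector of weight $[0,0,m+1,n]$. In each case, project all coefficients equivariantly onto the irreducible module that this vector generates. We obtain singular vectors, still called $w_B$ and $w_C$, with $\theta_{15}=v_\mu$ and $\theta_{45}=v_\mu$ respectively. They define $\nabla_B$ and $\nabla_C$.

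The compositions $\nabla_B\nabla_A$, $\nabla_C\nabla_A$, $\nabla_C\nabla_B$ and $\nabla_C\nabla_B\nabla_A$ send $v_\lambda$ to
$$d_{12}w_B,\qquad d_{12}w_C,\qquad\nabla_C(w_B),\qquad d_{12}\nabla_C(w_B),$$
respectively. The $d_{1j}$ anticommute. Put $D=d_{12}d_{13}d_{14}d_{15}$. By PBW,
$$d_{12}d_{13}d_{14}\,w_B=D\otimes\theta_{15}\ne0,\qquad Dw_C=\sum_{2\le i<j}Dd_{ij}\otimes\theta_{ij}\ne0.$$
When $\nabla_C\nabla_B$ is defined, it follows that $d_{12}d_{13}d_{14}\nabla_C(w_B)=Dw_C\neq0$. So all four compositions are nonzero, and Theorem 1 is proved. ∎

## 5. Consequences in all degrees

The two results of this section were obtained in [CCK] with computer assistance.

**Corollary 5** (the Kac–Rudakov conjecture). *The module $M(\mu)$ is reducible if and only if $\mu$ has the form $[m,n,0,0]$, $[m,0,0,n]$ or $[0,0,m,n]$.*

*Proof.* Each listed module is the target of $\nabla_A$, $\nabla_B$ or $\nabla_C$, whose image is a nonzero proper submodule.

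Conversely, since $L_+$ lowers degrees, a nonzero proper submodule contains a nonzero vector killed by $L_+$. This vector does not lie in $F(\mu)$. So the $L_+$-invariants of $M(\mu)$ in some positive degree form a nonzero finite-dimensional $\mathfrak{sl}_5$-module, and this module contains a singular vector. The last move of its walk ends at the dominant weight $\mu$. Hence $\mu$ fits row 1, 4 or 15. ∎

**Theorem 6.** *A nonzero morphism $M(\lambda)\to M(\mu)$ of degree $d\ge4$ is determined up to a scalar by $(d,\lambda,\mu)$, and this triple appears in the following table, where $n\ge0$.*

| $d$ | $\lambda$ | $\mu$ |
|---|---|---|
| 4 | $[0,0,0,n]$ | $[0,0,0,n+3]$ |
| 5 | $[0,1,0,0]$ | $[0,0,0,3]$ |
| 4 | $[n+3,0,0,0]$ | $[n,0,0,0]$ |
| 5 | $[3,0,0,0]$ | $[0,0,1,0]$ |
| 7 | $[2,0,0,0]$ | $[0,0,0,2]$ |
| 11 | $[1,0,0,0]$ | $[0,0,0,1]$ |

These morphisms exist by [R] and [CCK]. We do not reprove their existence.

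*Proof.* A walk through dominant weights has $d\le3$. So we are in Case I or Case II of Lemma 4.

In Case II, the move in row 4 starts at $[0,0,0,n]$ and is followed by (4). It is preceded either by no move, or by the move $A$, which forces $n=0$. This gives the first two lines.

In Case I, we have $\lambda=[m,0,0,0]$, $w_4=w$ and $\kappa_4=[m-3,0,0,0]$.

* If $m\ge3$, then $\kappa_4$ is dominant. The only possible further move is $C$, which requires $m=3$. This gives the third and fourth lines.
* If $m=2$, then $\kappa_4=(0,1,1,1,1)$, and (4) gives the fifth line.
* If $m=0$, then $w$ is killed by $\mathfrak{sl}_5$ and by $d_{12}$. It is therefore killed by $L_{-1}$, and so by $\partial_5=[d_{12},d_{34}]$. This is impossible, since $M$ is free over $\mathbb C[\partial_5]$.

It remains to treat $m=1$. Among the rows still available, the non-dominant weight $\kappa_4=(0,2,2,2,2)$ fits only rows 8 and 9. We show that $e_8=1$.

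Suppose that $e_8=0$. Then $e_9=1$, so $d_{23}$ kills $w_8=\iota_{\{2,3,4,5\}}(w)$. The elements $x_i\partial_j$ with distinct $i,j\ge2$ kill $w$, and hence kill $w_8$ by §2. So $d_{45}$ kills $w_8$, and therefore $\partial_1=[d_{23},d_{45}]$ does too. This contradicts the freeness of $N_{\{2,3,4,5\}}$ over $\mathbb C[\partial_1]$.

Thus $w_7=\partial_2^eu$ with $e=e_8\ge1$, where $u$ has weight $(1,e,1,1,1)$ and is not divisible by $\partial_2$. Take $y=\frac12x_2^2\partial_2-x_1x_2\partial_1\in Q_8$. We have $[\partial_2,y]=h_{21}$, $[\partial_2,h_{21}]=\partial_2$ and $h_{21}u=(e-1)u$. Therefore
$$0=y\,\partial_2^eu=\partial_2^{e-1}\Big(\partial_2yu-e\,h_{21}u+\tbinom e2u\Big)=\partial_2^{e-1}\Big(\partial_2yu-\tbinom e2u\Big).$$
This forces $e=1$.

From here on, each non-dominant weight fits exactly one of the rows still available. The walk continues as
$$(0,2,2,2,2)\xrightarrow{\partial_2}(0,3,2,2,2)\xrightarrow{d_{23}}(0,2,1,2,2)\xrightarrow{d_{24}}(0,1,1,1,2),$$
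followed by the moves (4) with $c=2$. So $\mu=[0,0,0,1]$ and $d=4+2+5=11$.

In every case $(d,\lambda,\mu)$ determines the exponents, so uniqueness follows from Proposition 3(c). ∎
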